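\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Bs}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\title{A fibration theorem for cohomology jump loci of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
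Green and Lazarsfeld showed that the components of the $i$-th cohomology jump locus of line bundles come from fibrations over varieties of dimension at most $i$. We prove a fibration theorem in arbitrary rank. Let $E$ be a stable bundle with vanishing Chern classes on a variety $X$ of general type and of large volume. Suppose that $h^i(X,E)\geq\delta\,\rk(E)\vol(X)$ for some $i<\dim X$. Then $X$ is fibred over a base of dimension at most $i$, the volume of the fibres is bounded by a polynomial in $1/\delta$, and the restriction of $E$ to a fibre lies in a proportionally deep jump locus of lower degree. The constants depend only on $\dim X$. The theorem follows from a bound for $h^i(X,E)$ in terms of Seshadri constants, valid for every such bundle on every smooth projective variety.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $\mathcal M_r$ be the moduli space of stable vector bundles of rank $r$ on $X$ with vanishing rational Chern classes. Its cohomology jump loci are $\Sigma^i_k(X,r)=\{E\in\mathcal M_r\mid h^i(X,E)\geq k\}$. In rank one, they are described by two theorems of \cite{gl2}.

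\begin{thm}[Green--Lazarsfeld]
Every irreducible component of $\Sigma^i_k(X,1)$ is a translate of a subtorus.
\end{thm}

\begin{thm}[Green--Lazarsfeld]
For every irreducible component of $\Sigma^i_1(X,1)$ in $\mathrm{Pic}^0(X)$, there is a fibration $X\to S$ with $\dim S\leq i$, such that the component lies in a translate of the pull-back of $\mathrm{Pic}^0(S)$.
\end{thm}

The first theorem has a local version in every rank. Wang \cite{w} proved that, away from $\Sigma^i_{k+1}(X,r)$, the locus $\Sigma^i_k(X,r)$ is a linear section of the quadratic cone which models $\mathcal M_r$. Budur and Wang \cite{bw} described the germs at the remaining points. In rank two, Tran \cite{tr} has classified the components of the jump loci of local systems.

The second theorem turns cohomology into geometry. Like the theorems of Castelnuovo--de Franchis and Catanese \cite{ca}, it constructs the fibration from holomorphic one-forms. A variety which carries flat bundles of higher rank may have no such forms. In this paper, we obtain a fibration from the depth $k$ of the jump locus instead. Write $\vol(X)$ for the volume of $K_X$. When $X$ is of general type, $h^i(X,E)$ is at most a constant times $r\vol(X)$; see Lemmas \ref{pol} and \ref{basic}, and \cite{cj} for the trivial bundle. Our main theorem says what happens when this order of magnitude is attained.

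\begin{thm}\label{main}
There is a constant $C$, depending only on $n$, with the following property. Let $X$ be of general type, and let $1\leq i<n$. After a birational modification, $X$ has a fibration $X\to S$ with $m=\dim S\leq i$, whose general fibre $F$ satisfies the following. Suppose that $0<\delta\leq1$ and that $E\in\Sigma^i_k(X,r)$, where $r$ is arbitrary and $k\geq\delta r\vol(X)$. Then
\begin{enumerate}
\item[\textup{(i)}] $\vol(F)\leq C\delta^{-C}$;
\item[\textup{(ii)}] if $\vol(X)>C\delta^{-C}$, then $m\geq1$, and $h^j(F,E|_F)\geq\delta r/C$ for some $j$ with $i-m\leq j<i$.
\end{enumerate}
\end{thm}

\begin{remark}
The fibration depends only on $X$ and $i$, so one fibration serves for all bundles of all ranks. For fixed $\delta$, its fibres lie in a birationally bounded family.
\end{remark}

In degree one, the bundle itself comes from the base.

\begin{corollary}\label{pencil}
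Let $X$ be of general type with $\vol(X)>C\delta^{-C}$, and let $E\in\mathcal M_r$ satisfy $h^1(X,E)\geq\delta r\vol(X)$. Then $S$ is a curve and $E|_F$ is trivial. Thus $E$ is given by a representation of the orbifold fundamental group of $S$.
\end{corollary}

Theorem \ref{main} is deduced from an inequality on arbitrary $X$. Call a line bundle $A$ a \textbf{polarization} if it is big and globally generated, and $K_X\cdot A^{n-1}\leq A^n$. For $x\in X$, let $\Bs_t(x)$ be the intersection of all effective $\QQ$-divisors $D\sim_\QQ A$ with $\mult_xD>t$. The successive minima of $A$, introduced by Ambro and Ito \cite{ai}, are
$$\eps_j(A)=\inf\{t\geq0\mid\codim_x\Bs_t(x)<j\},\qquad x\text{ very general}.$$
They satisfy $\eps_1\geq\dots\geq\eps_n\geq1$, and $\eps_n$ is the Seshadri constant of $A$ at a very general point.

\begin{thm}\label{ineq}
There is a constant $C$, depending only on $n$, such that for every polarization $A$ on $X$, every unitary flat bundle $E$ and every $1\leq i<n$,
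$$h^i(X,E)\leq C\,\frac{\rk(E)\cdot A^n}{\eps_{i+1}(A)^{1/(i+2)}}.$$
\end{thm}

By \cite[Theorem 2]{s}, the same bound follows for all semistable bundles with vanishing Chern classes. The inequality implies the vanishing of $H^i(X,E\otimes L)$ for general $L\in\mathrm{Pic}^0(X)$ and $i$ less than the Albanese dimension, which for trivial $E$ is due to \cite{gl1}. Indeed, on the covers induced by multiplication by $k$ on the Albanese variety, $\eps_{i+1}$ of the pulled back ample polarization grows at least like $k^2$. Hence the average of $h^i(X,E\otimes L)$ over the $k$-torsion points tends to zero. Theorem \ref{ineq} itself requires no averaging and no assumption on $\pi_1(X)$.

\begin{remark}
Take a product of $j$ curves of large genus and $n-j$ curves of genus two. For $j=i$, it shows that $m=i$ must be allowed in Theorem \ref{main}. For $j=i+1$, it shows that the exponent in Theorem \ref{ineq} cannot exceed $1$. We do not know whether the exponent $1$ is valid. We also obtain no information on loci of small depth, such as $\Sigma^i_1(X,r)$.
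\end{remark}

The essential case is $i=n-1$. Fix $B\in|A|$. The twisted holomorphic $(n-1)$-forms give a class $\pi$ on $X\times B$, whose squared Hodge norm and whose integral over the diagonal are both comparable to the number of forms. In the second section, we construct sections vanishing to a high order along the diagonal. They may have further base points, but we show that most forms vanish there. In the third section, we use these sections to change the polarization, and we apply the Cauchy--Schwarz inequality to $\pi$ and a divisor lying over the diagonal. The coefficient system of $\pi$ has a flat section only near the diagonal. The divisor must therefore be confined to a neighborhood where that section exists, and this is what makes the estimate uniform in $E$. The fibration is constructed in the last section.

Hodge index arguments on a self-product go back to Castelnuovo, Weil and Mumford \cite{m}. Auxiliary sections with very different degrees in the two factors are an idea of Vojta \cite{v}. Differentiation in the parameter is due to Ein, K\"uchle and Lazarsfeld \cite{ekl}, and its use in producing fibrations follows Hwang--Keum \cite{hk} and Nakamaye \cite{n}.

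Throughout the paper, $C$ and $c$ are positive constants which depend only on $n$ and may change from line to line. Points of $\mathcal M_r$ are irreducible unitary flat bundles \cite{uy}. For a unitary flat bundle $E$, Hodge symmetry gives $h^i(X,E)=h^0(X,\Omega^i_X\otimes E^\vee)$, and this number is a birational invariant. The Kawamata--Viehweg vanishing theorem remains valid after tensoring with such a bundle, by the $L^2$ estimates of \cite{d}. For other standard facts on positivity we refer to \cite{l}.

\section{Sections vanishing along the diagonal and their base locus}
We begin by showing that varieties of general type have polarizations of the right size.

\begin{lemma}\label{points}
Let $H$ be a big line bundle, and let $A$ be big and globally generated. Then $h^0(K_X+H+(n+1)A)\geq n^{-n}\vol(H)$.
\end{lemma}
\begin{proof}
Let $h$ be the left side, and choose $h$ points at which no nonzero section vanishes simultaneously. If $\vol(H)>hn^n$, there is an effective $D\sim_\QQ H$ with multiplicity at least $n$ at all of them. The multiplier ideal $\mathcal J(D)$ vanishes at these points. By Nadel vanishing, $h^0(\cO(K_X+H+tA)\otimes\mathcal J(D))$ is a polynomial of degree $n$ for $t\geq1$. It is nonzero for some $1\leq t\leq n+1$, which contradicts the choice of the points.
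\end{proof}

We also use the bound $h^0(H)\leq\vol(H)+n$, valid when $|H|$ defines a generically finite map. It follows from the lower bound for the degree of a nondegenerate variety.

\begin{lemma}\label{pol}
A variety $X$ of general type has a smooth model with a polarization $A$, such that $|A|$ is birational and $c\vol(X)\leq A^n\leq C\vol(X)$.
\end{lemma}
\begin{proof}
By \cite{hm,ta,ts}, there is $k_0$ depending only on $n$ such that $|kK_X|$ is birational for $k\geq k_0$. Blow up so that the moving parts below are free. Apply Lemma \ref{points} to $K_X$ and the moving part of $|k_0K_X|$. This gives $h^0(kK_X)\geq n^{-n}\vol(X)$ for $k=2+(n+1)k_0$. The moving part $A$ of $|kK_X|$ therefore satisfies $c\vol(X)\leq A^n\leq k^n\vol(X)$.

Let $\Gamma$ be a curve cut out by $n-1$ general members of $|A|$. By vanishing, $H^0(K_X+nA)$ surjects onto $H^0(K_\Gamma+A)$. Hence
$$K_X\cdot A^{n-1}\leq\deg K_\Gamma\leq2h^0(K_X+nA)\leq2h^0((1+nk)K_X)\leq CA^n.$$
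So a bounded multiple of $A$ is a polarization.
\end{proof}

Now let $X$ be arbitrary. Fix a polarization $A$ and a unitary flat bundle $V$ of rank $r$, and put $v=A^n$ and $\eps=\eps_n(A)$. Choose a generically finite morphism $f:X\to\PP^n$ with $f^*\cO(1)=A$. Let $t=(t_1,\dots,t_n)$ be the affine coordinates, and let $A_\infty$ be the pull-back of the hyperplane at infinity. Put
$$G=\mathrm{Ram}(f)+A_\infty\sim K_X+(n+2)A,\qquad X^\circ=X\setminus G.$$
Let $\cR_l$ be the space of rational functions with poles bounded by $lG$, and let $a(l)=\dim\cR_l$. The vector fields $\partial_j=\partial/\partial t_j$ are sections of $T_X(G)$, so
\begin{equation}\label{der}
\partial_j\cR_l\subset\cR_{l+2}.
\end{equation}

The ring $\bigoplus\cR_l$ does not change under blowing up. It is finitely generated by \cite[Corollary 1.1.2]{bchm}, because $(n+2)A$ is $\QQ$-linearly equivalent to a klt boundary. After blowing up, we may therefore assume that $G_{\mathrm{red}}$ has simple normal crossings, and that there is a semiample $\QQ$-divisor $0\leq P\leq G$ such that $\cR_l$ consists of the functions with poles bounded by $lP$, for all $l$. We have $P\cdot A^{n-1}\leq(n+3)v$. The Khovanskii--Teissier inequalities and Siu's bigness criterion give
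\begin{equation}\label{kt}
P^j\cdot A^{n-j}\leq Cv\quad(0\leq j\leq n),\qquad CA-P\text{ is big}.
\end{equation}
Finally, put
$$L=G+G_{\mathrm{red}}-nA_\infty\sim K_X+G_{\mathrm{red}}+2A,\qquad\cV=H^0(X,V(L)).$$
Note that $L\leq2G$. The \textbf{generic rank} of a space of sections is the dimension of its space of values at a general point.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\textup{(i)}] $cl^nv\leq a(l)\leq Cl^nv$ for $l\geq1$.
\item[\textup{(ii)}] $\cR_l$ separates $\lfloor l\eps\rfloor$-jets at a very general point. If $s+n<\eps$, then $\cV$ separates $s$-jets simultaneously at any two distinct very general points.
\item[\textup{(iii)}] A space of sections of $\Omega^j_X\otimes V(lG)$ or of $\Sym^j\Omega^1_X\otimes V(lG)$ with generic rank $\rho$ has dimension at most $\rho\,a(l+j+1)$. In particular, $h^0(\Omega^j_X\otimes V)\leq Crv$.
\item[\textup{(iv)}] The poles of every element of $\cV$ are bounded by $2P$.
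\end{enumerate}
\end{lemma}
\begin{proof}
The class $lG-K_X-(l+n+1)A$ is effective. Thus (i) follows from Lemma \ref{points} and from $\vol(G)=P^n\leq Cv$.

By vanishing on the blow-up, $V(K_X+kA)$ separates $s$-jets at $e$ points of Seshadri constant $\eps$ whenever $k\eps>e(s+n)$. This proves (ii). It also shows that $V^\vee(G)$ is generically generated, so that $V$ embeds in $\cO(G)^{\oplus r}$. The $\partial_j$ embed $\Omega^1_X$ in $\cO(G)^{\oplus n}$. Hence the space in (iii) embeds in a sum of copies of $\cR_{l+j+1}$, and its projection to $\rho$ suitable copies is injective.

For (iv), let $H$ be very ample, and embed $\cO(K_X+(n+1)H)$ in some $\cO(k_0G)$. By Castelnuovo--Mumford regularity, $(V^\vee)^{\otimes k}(K_X+(n+1)H)$ is globally generated for all $k$. Suppose that $u\in\cV$ has a pole of order $e$ along a prime divisor. Contracting $u^{\otimes k}$ with a section of this bundle gives an element of $\cR_{2k+k_0}$ with a pole of order at least $ke-O(1)$. Now let $k\to\infty$.
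\end{proof}

From now on $n\geq2$. For a closed subset $Z\subset X$ with its reduced structure, let $\rk(Z)$ be the rank of the restriction of $\cV$ to $Z$. The divisor $L$ was chosen for the sake of the next lemma.

\begin{lemma}\label{rank}
We have $h^0(\Omega^{n-1}_X\otimes V)\leq n\rk(X)$. If $Z\neq X$, the forms in $H^0(\Omega^{n-1}_X\otimes V)$ which pull back to zero on the smooth locus of $Z$ form a subspace of codimension at most $(n+1)\rk(Z)$.
\end{lemma}
\begin{proof}
Each $dt_j$ is a section of $\Omega^1_X(2A_\infty)$. So $\alpha\mapsto(\alpha\wedge dt_j)_j$ embeds $H^0(\Omega^{n-1}_X\otimes V)$ in $\cV^{\oplus n}$, and the underlying bundle map is fibrewise injective over $X^\circ$. This proves the first statement. It also shows that vanishing on the components of $Z$ which meet $X^\circ$ imposes at most $n\rk(Z)$ conditions.

It remains to treat the prime divisors $Z_1,\dots,Z_s$ contained in both $Z$ and $G$. Since $H^1(V(K_X+2A))=0$, the space $\cV$ surjects onto $H^0(\omega_{G_{\mathrm{red}}}\otimes V(2A))$. The latter contains $\bigoplus_jH^0(\omega_{Z_j}\otimes V(2A))$. Hence $\sum_jh^0(\omega_{Z_j}\otimes V)\leq\rk(Z)$.
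\end{proof}

We regard an element of $\cV\otimes\cR_l$ as a section $u(x,y)$ of $V(L)\boxtimes\cO(lG)$ on $X\times X$. Let $\Delta$ be the diagonal.

\begin{prop}\label{base}
Let $R\geq2$ be an integer with $3R+n<\eps$. There are an integer $l'\leq CR$, a subspace $\Lambda'\subset\cV\otimes\cR_{l'}$, a closed subset $Z\subset X$ and a dense Zariski open subset $X^*\subset X^\circ$, such that
\begin{enumerate}
\item[\textup{(i)}] the elements of $\Lambda'$ vanish to order at least $R$ along $\Delta$, and for $y\in X^*$ their terms of degree $R$ have no common zero in $T_yX\setminus0$;
\item[\textup{(ii)}] the common zeros of $\Lambda'$ in $X\times X^*$ lie in $\Delta\cup(Z\times X^*)$;
\item[\textup{(iii)}] $\rk(Z)\leq CrvR^n/\eps$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\vartheta>0$ be a sufficiently small constant, depending only on $n$. By Lemma \ref{basic}(i), the ratio $a(R+4jR)/a(R)$ is at most $C(1+4j)^n$. So there is an integer $l$ with
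$$R\leq l\leq CR,\qquad a(l+4R)\leq(1+\vartheta)a(l).$$
Put $l'=l+4R$. Let $\Lambda_j\subset\cV\otimes\cR_l$ consist of the sections of order at least $j$ along $\Delta$, and let $\Lambda'\subset\cV\otimes\cR_{l'}$ consist of those of order at least $R$. By (\ref{der}),
\begin{equation}\label{diff}
\partial_y^\gamma\Lambda_j\subset\Lambda'\qquad\text{for }j\leq3R\text{ and }|\gamma|\leq j-R.
\end{equation}

Put $\nu(j)=\binom{j+n-1}{n}$, the number of monomials of degree less than $j$. The quotient $\Lambda_j/\Lambda_{j+1}$ is a space of sections of $\Sym^j\Omega^1_X\otimes V(L+lG)$. Let $s_j\leq r\binom{j+n-1}{n-1}$ be its generic rank. For $j\leq3R$, Lemma \ref{basic}(iii) gives
\begin{equation}\label{codim}
\codim\Lambda_j\leq(1+\vartheta)\,a(l)\sum_{e<j}s_e\leq(1+\vartheta)\,a(l)\,r\nu(j).
\end{equation}
Let $\Lambda_j(y)=\{u(\cdot,y)\mid u\in\Lambda_j\}\subset\cV$. If $\cV'$ is a complement of $\Lambda_j(y)$ for general $y$, then $\cV'\otimes\cR_l$ meets $\Lambda_j$ trivially. Hence, for general $y$,
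\begin{equation}\label{corank}
\codim\Lambda_j(y)\leq(1+\vartheta)\sum_{e<j}s_e\leq(1+\vartheta)\,r\nu(j).
\end{equation}

First we prove (i). By jet separation, $\codim\Lambda_{3R}(y)\geq r\nu(3R)$. So by (\ref{corank}), the defects $r\binom{j+n-1}{n-1}-s_j$ for $j<3R$ add up to at most $\vartheta r\nu(3R)$. As $\vartheta$ is small, some $j$ with $2R\leq j<3R$ has defect less than $r\binom{R+n-1}{n-1}$. Suppose that, at a general $y$, the degree $R$ terms of $\Lambda'$ have a common zero $w\neq0$. By (\ref{diff}), all derivatives of order $j-R$ of the degree $j$ terms of $\Lambda_j$ vanish at $w$. These terms then vanish to order greater than $R$ at the point $[w]\in\PP^{n-1}$. This imposes $r\binom{R+n-1}{n-1}$ conditions, a contradiction.

Next, let $\mathcal Z\neq\Delta$ be a component of the common zero set of $\Lambda'$ which dominates the second factor. By (\ref{diff}),
\begin{equation}\label{order}
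\partial_y^\gamma u=0\text{ on }\mathcal Z\cap(X\times X^\circ),\qquad u\in\Lambda_{2R},\ |\gamma|\leq R.
\end{equation}
We claim that the first projection has positive dimensional fibres on $\mathcal Z$. Otherwise $\mathcal Z$ has dimension $n$ and dominates both factors. Near a very general point $(x,y)$ it is then the graph of a local isomorphism, and (\ref{order}) says that $u$ vanishes to order greater than $R$ along it. So the elements of $\Lambda_{2R}(y)$ vanish to order at least $2R$ at $y$ and at least $R$ at $x\neq y$. By Lemma \ref{basic}(ii), $\codim\Lambda_{2R}(y)\geq r\nu(2R)+r\nu(R)$. This contradicts (\ref{corank}) for small $\vartheta$.

Let $Z$ be the union of the first projections of all such $\mathcal Z$. Then (i) and (ii) hold for a suitable $X^*$. Put $\rho=\rk(Z)$. Choose very general points $(x_1,y_1),\dots,(x_\rho,y_\rho)$ on these components, and covectors at the $x_k$, so that the resulting functionals on $\cV$ are independent. They define a surjection $\cV\otimes\cR_l\to\cR_l^{\oplus\rho}$. By the claim and (\ref{order}), the $k$-th component of the image of $\Lambda_{2R}$ vanishes to order greater than $R$ along a smooth germ of a curve through $y_k$. Since $\cR_l$ separates $\lfloor R\eps\rfloor$-jets at $y_k$, this imposes at least $\binom{R+n-1}{n-1}(R\eps-R)\geq cR^n\eps$ conditions on $\cR_l$. With (\ref{codim}), we get
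$$c\rho R^n\eps\leq\codim\Lambda_{2R}\leq CrvR^{2n},$$
which is (iii).
\end{proof}

\section{Hodge norms on a blow-up of the diagonal}
We keep the notation of the previous section. The goal of this section is the case $i=n-1$ of Theorem \ref{ineq}.

\begin{prop}\label{key}
$h^0(X,\Omega^{n-1}_X\otimes V)\leq Crv\,\eps^{-1/(n+1)}$.
\end{prop}

The proof rests on three lemmas. Let $Y$ be a projective manifold of dimension $N\leq2n$, with a K\"ahler class $\omega$ and a unitary local system $U$. For $\gamma\in H^\bullet(Y,U)$, let $\|\gamma\|_\omega$ be the $L^2$ norm of its harmonic representative. This is the least norm of a closed representative. By the Hodge--Riemann relations it depends only on the class $\omega$, and not on the K\"ahler form. The norms on $H^\bullet(Y,U)$ and $H^\bullet(Y,U^\vee)$ are dual under the Poincar\'e pairing. We write $\langle\ ,\ \rangle$ for the wedge product combined with the Hermitian form of $U$.

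\begin{lemma}\label{hodge}
\begin{enumerate}
\item[\textup{(i)}] If $N=2p+1$ and $\gamma$ has type $(p,p)$, then
$\|\gamma\|^2\leq C\,|\int\langle\gamma,\gamma\rangle\,\omega|+C\,\|\omega^2\gamma\|^2$.
\item[\textup{(ii)}] Let $H$ be a globally generated line bundle, and let $\kappa>0$ be such that $\omega-\kappa H$ is K\"ahler. Among the intersections $W$ of $j$ members of $|H|$, a set of positive measure satisfies $\|\gamma|_W\|^2\leq C\kappa^{-j}\|\gamma\|^2$.
\item[\textup{(iii)}] If $\omega+\xi$ and $\omega-\xi$ are K\"ahler, then $\|\xi\gamma\|\leq C\|\gamma\|$.
\item[\textup{(iv)}] Let $Y$ be connected with $N\geq2$. Let $D$ be an effective $\QQ$-divisor, and let $w$ be a flat section of $U$ of constant norm, defined near its support. Then the class $D\otimes w\in H^{1,1}(Y,U)$ satisfies
$$\|D\otimes w\|^2\leq C|w|^2\left(\frac{2(D\cdot\omega^{N-1})^2}{\omega^N}-D^2\cdot\omega^{N-2}\right).$$
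\item[\textup{(v)}] If $\mu:Y'\to Y$ is birational and $\omega'$ is K\"ahler on $Y'$, then
$\limsup_{\sigma\to0^+}\|\mu^*\gamma\|_{\mu^*\omega+\sigma\omega'}\leq\|\gamma\|_\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write the Lefschetz decomposition as $\gamma=\sum_{j\geq0}\omega^j\gamma_j$. Then $\int\langle\gamma,\gamma\rangle\omega=\sum_{j\geq0}\pm c_j\|\gamma_j\|^2$ and $\|\omega^2\gamma\|^2=\sum_{j\geq1}c'_j\|\gamma_j\|^2$, with positive constants depending only on $N$.

(ii) Choose the K\"ahler form to be at least $\kappa\theta$, where $\theta$ is a Fubini--Study form of $|H|$. The average of the currents $[W]$ is $\theta^j\leq\kappa^{-j}\omega^j$. Restriction to $W$ does not increase the pointwise norm of the harmonic representative, and the assertion follows by averaging.

(iii) Choose K\"ahler forms $\omega_\pm$ in the classes $\omega\pm\xi$. The form $\omega_+-\omega_-$ has pointwise norm at most $C$ for the metric $(\omega_++\omega_-)/2$.

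(iv) Write $D\otimes w=\eta_0+\omega\otimes u$, with $\eta_0$ primitive and $u\in H^0(Y,U)$. Pairing with $\omega^{N-1}\otimes u$ gives $|u|\,\omega^N\leq|w|\,D\cdot\omega^{N-1}$. The Hodge--Riemann relations give
$$|w|^2D^2\cdot\omega^{N-2}=|u|^2\omega^N-(N-2)!\,\|\eta_0\|^2.$$
So $(N-2)!\,\|\eta_0\|^2+|u|^2\omega^N=2|u|^2\omega^N-|w|^2D^2\cdot\omega^{N-2}$, which proves (iv).

(v) Pull back the harmonic representative. Its pointwise norm does not increase, and the volume forms converge.
\end{proof}

We now set up the proof of Proposition \ref{key}. Assume that $V$ is irreducible. Take $R$, $l'$, $\Lambda'$, $Z$ and $X^*$ as in Proposition \ref{base}, and assume that $Z\neq X$. Put $p=n-1$ and $N=n+p$. Let $B$ be the inverse image under $f$ of a very general hyperplane, and let $\Gamma\subset X\times B$ be the diagonal. Since $H^1(X,\End V(-A))=0$, the local system $V|_B$ is still irreducible.

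Call a prime divisor over $X\times B$ \textbf{negligible} if it maps into $Z\times B$ or does not dominate $B$. Blow up $\Gamma$, and then principalize the rest of the ideal generated by the components of the elements of $\Lambda'$. We get a projective manifold $Y$ of dimension $N$, with maps $x:Y\to X$ and $y:Y\to B$. Let $\Xi\subset Y$ be the strict transform of the first exceptional divisor. By Proposition \ref{base}, all other exceptional divisors are negligible. Moreover, for general $b\in B$, the fibre $Y_b\to X$ is the ordinary blow-up over a neighborhood of $b$, with exceptional divisor $\Xi_b\cong\PP^{n-1}$. For a divisor $H$ on $X$, write $H_1=x^*H$ and $H_2=y^*H$.

The image of $\Lambda'\otimes x^*V^\vee\to\cO_Y(L_1+l'G_2)$ is an invertible sheaf $\cO_Y(M)$, where
$$M=L_1+l'G_2-R\,\Xi-(\text{negligible divisors}).$$
As a quotient of a unitary flat bundle, $M$ is nef. By Lemma \ref{basic}(iv), the $\QQ$-divisor
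\begin{equation}\label{psi}
\Psi=2P_1+l'P_2-M
\end{equation}
is effective. Its coefficient along $\Xi$ is $R$.

Let $\alpha_1,\dots,\alpha_h$ be a basis of the subspace in Lemma \ref{rank}, orthonormal for the Hermitian form $\sqrt{-1}^{\,p^2}\int_B\langle\alpha,\alpha\rangle$. Put
$$U=x^*V\otimes y^*V^\vee,\qquad\pi=\sqrt{-1}^{\,p^2}\sum_kx^*\alpha_k\wedge y^*\overline{\alpha_k|_B}\in H^{p,p}(Y,U).$$
This form pulls back to zero on every negligible divisor. The group $H^{2p}(\Gamma,\End V)$ is one dimensional, so taking traces gives
\begin{equation}\label{trace}
\pi|_\Gamma=\frac hr\,[\mathrm{point}]\otimes\id.
\end{equation}

Fix an ample divisor $H_Y$ on $Y$ which is a combination of exceptional divisors and of pull-backs from $X$ and from $B$. For a small rational $\sigma>0$ and an integer $\lambda\geq R$, put
$$M_\sigma=M+\sigma H_Y,\qquad\omega=M_\sigma+A_1+\lambda A_2.$$
Both classes are ample. On $\Xi_b$ they restrict to $\rho$ times the hyperplane class, where $R\leq\rho\leq2R$ and $\rho\to R$ as $\sigma\to0$.

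\begin{lemma}\label{upper}
For small $\sigma$, we have $\displaystyle\|\pi\|_\omega^2\leq Ch+C\frac{h^2R^n}{rv\lambda^p}$.
\end{lemma}
\begin{proof}
We estimate the two terms in Lemma \ref{hodge}(i). Up to sign, $\langle\pi,\pi\rangle$ is cohomologous to $[Y_b]\cdot\sum_k\sqrt{-1}^{\,p^2}x^*\langle\alpha_k,\alpha_k\rangle$. This class is nonnegative on effective divisors, is zero on pull-backs from $B$, and takes the value $h$ on $A_1$. By (\ref{psi}) and (\ref{kt}), we get $|\int\langle\pi,\pi\rangle\omega|\leq Ch$ for small $\sigma$.

The class $\pi$ is killed by negligible divisors. For reasons of type, it is killed by every divisor from $B$ and by every product of two divisors from $X$. On $\Xi$, divisors from $X$ are also pulled back from $B$. Thus (\ref{trace}) gives
$$\omega^2\pi=\rho^2\,\Xi^2\pi=\rho^2\,\frac hr\,\iota_{b*}\bigl(\Xi_b\cdot(\Xi_b\otimes\id)\bigr),$$
where $\iota_b:Y_b\to Y$ is the inclusion of a very general fibre.

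On $Y_b$ we have $\omega^n\geq v\geq\eps^n\geq R^n$. So Lemma \ref{hodge}(iv) gives $\|\Xi_b\otimes\id\|^2\leq CrR^{n-2}$. The classes $\omega+\rho\,\Xi_b$ and $A_1-\eps\,\Xi_b$ are nef on $Y_b$, hence $\omega\pm\frac R2\Xi_b$ are ample there. By Lemma \ref{hodge}(iii),
$$\|\Xi_b\cdot(\Xi_b\otimes\id)\|^2\leq CrR^{n-4}.$$
An intersection of $p$ general members of $|A_2|$ consists of $v$ fibres. By Lemma \ref{hodge}(ii), for every $\gamma\in H^\bullet(Y,U^\vee)$ there is a very general $b$ with $\|\gamma|_{Y_b}\|^2\leq C\|\gamma\|^2/(v\lambda^p)$. By duality, $\|\omega^2\pi\|^2\leq Ch^2R^n/(rv\lambda^p)$.
\end{proof}

For a lower bound we pair $\pi$ with a twisted divisor. The divisor $\Xi$ carries the section $\id$, but we have no control on its self-intersection. The next lemma corrects $\Xi$ by vertical components. Put $\omega_0=M+A_1+\lambda A_2$.

\begin{lemma}\label{divisor}
There are a birational morphism $Y'\to Y$ of projective manifolds and an effective $\QQ$-divisor $D$ on $Y'$ with the following properties.
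\begin{enumerate}
\item[\textup{(i)}] The coefficient of $\Xi$ in $D$ is $R$. Every other component of $D$ is exceptional over $Y$ or does not dominate $B$.
\item[\textup{(ii)}] The section $\id$ of $U^\vee$ along $\Xi$ extends to a flat section $w$ near the support of $D$, with $|w|^2=r$.
\item[\textup{(iii)}] $D\cdot M^{n-1}\omega_0^p\leq CvR^n\lambda^p$ and $-D^2\cdot M^{n-1}\omega_0^{p-1}\leq CvR^{n+1}\lambda^{p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: local inverses of $f$.} The ring $\bigcup_l\cR_l$ is the coordinate ring of an affine variety $X'$, and $X\setminus P\to X'$ is proper and birational. By (\ref{der}), the $\partial_j$ are regular vector fields on $X'$. They satisfy $\partial_jt_k=\delta_{jk}$, and their flows preserve the singular locus. So $X'$ is smooth, and $t:X'\to\mathbb C^n$ is \'etale. In particular, the local system $V$ descends to $X'$.

Choose generators $g_k\in\cR_{d_k}$ of the graded ring $\bigoplus\cR_l$, including $1\in\cR_1$. For a point $y$ of $X'$, put $\|y\|=\max_k|g_k(y)|^{1/d_k}$. This is a proper function on $X'$. On $X$, its inverse is locally comparable to the absolute value of an equation of $P$. Every element of $\cR_l$ is $O(\|y\|^l)$, so $\partial_jg_k=O(\|y\|^{d_k+2})$. Consequently there is $c_0>0$, depending on $X$, such that the commuting flows of the $\partial_j$ define a holomorphic map $\Phi(y,z)\in X'$ for $|z|<c_0\|y\|^{-2}$, with
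\begin{equation}\label{flow}
\Phi(y,0)=y,\qquad t(\Phi(y,z))=t(y)+z,\qquad\tfrac12\|y\|\leq\|\Phi(y,z)\|\leq2\|y\|.
\end{equation}

\emph{Step 2: a divisor over the diagonal.} After blowing up, a difference of two effective $\QQ$-divisors becomes a difference of two effective $\QQ$-divisors with disjoint supports. To see this, clear denominators and principalize the sum of the two ideals.

Let $Y_0\to\PP^n\times B$ be a smooth projective model on which the ideal of the graph of $f|_B$ defines a divisor $T$, and on which $T-4P_2=D^+-D^-$ with $D^\pm$ effective and disjoint. Write $A_1$ also for the hyperplane class of $\PP^n$. The class $\zeta=A_1+A_2-T$ is globally generated. Choose $Y'\to Y$ such that $(f\circ x,y)$ lifts to a morphism $g:Y'\to Y_0$. Let $D_0$ be the connected component of $g^*D^+$ which contains $\Xi$, and write $|D_0|$ for its support.

The function $\mathrm{dist}(f(x),f(y))\cdot\|y\|^4$, with the Fubini--Study distance, tends to zero along $|D_0|$. Also $t(y)=O(\|y\|)$. So $|D_0|$ has a connected neighborhood $\cU$ such that $|t(x)-t(y)|<c_0\|y\|^{-2}$ on $\cU^\circ=\cU\cap\{x,y\in X^\circ\}$. The identity
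$$x=\Phi\bigl(y,\,t(x)-t(y)\bigr)$$
of maps $\cU^\circ\to X'$ holds near a general point of $\Xi$. Since $\cU^\circ$ is connected, it holds everywhere on $\cU^\circ$. This has four consequences.
\begin{enumerate}
\item[(a)] Every component of $D_0$ which dominates $B$ lies over $\Gamma$.
\item[(b)] Parallel transport along $\Phi(y,\cdot)$ extends $\id$ to a flat section of $U^\vee$ on $\cU^\circ$. It extends to $\cU$, because $\pi_1(\cU^\circ)\to\pi_1(\cU)$ is surjective.
\item[(c)] By (\ref{flow}), $P_1=P_2$ on $\cU$.
\item[(d)] The map $g$ is injective on the complement of a proper analytic subset of $\cU$. Counting preimages near a general point of a component of $D^+$, we get $g_*D_0\leq D^+\leq T$.
\end{enumerate}
Since $f\circ x=f\circ y$ on $|D_0|$, we have the numerical equivalences
\begin{equation}\label{num}
A_1\equiv A_2,\qquad P_1\equiv P_2,\qquad D_0\equiv2A_2-\zeta-4P_2\qquad\text{on }|D_0|.
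\end{equation}

Blow up $Y'$ further, and replace $D_0$ by its pull-back, so that
$$2RD_0-\Psi=D-D'$$
with $D$ and $D'$ effective and disjoint. As $\Psi\geq0$, we have $D\leq2RD_0$. The coefficient of $\Xi$ is $1$ in $D_0$ and $R$ in $\Psi$. So (i) and (ii) follow from (a) and (b).

\emph{Step 3: intersection numbers.} Define
$$Q=(l'+2+8R)P_2+2R\zeta,\qquad Q'=Q+4RA_2,\qquad M'=M+4RA_2+D'.$$
The classes $Q$ and $Q'$ are pulled back from nef classes on $Y_0$. By (\ref{psi}) and (\ref{num}), $M'\equiv Q+D$ on $|D_0|$. An irreducible curve in $|D_0|$ cannot lie in both $D$ and $D'$. So one of the two expressions for $M'$ shows that it has nonnegative degree on the curve. Hence $M'$ is nef on $|D_0|$.

Put $I_j=D_0\cdot M'^{\,j}Q'^{\,N-1-j}$. For $j\geq1$, let $\Theta=M'^{\,j-1}Q'^{\,N-1-j}$. By (\ref{num}) and $D\leq2RD_0$,
$$I_j=D_0\cdot Q\,\Theta+D\cdot D_0\,\Theta\leq D_0\cdot Q\,\Theta+2D\cdot A_2\,\Theta\leq D_0\cdot Q'\,\Theta=I_{j-1}.$$
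By (d) and (\ref{kt}), computing on $Y_0$,
$$I_0\leq T\cdot Q'^{\,N-1}\leq(A_1+A_2)\cdot Q'^{\,N-1}\leq CR^{N-1}(A_1+A_2+P_2)^N\leq CvR^{N-1}.$$
On the support of $D$ we have $M'\equiv M+4RA_2$. Therefore, whenever $j+k+e=N-1$,
$$D\cdot M^jA_2^kQ^e\leq2R^{1-k}I_j\leq CvR^{N-k}.$$
On the same support, $\omega_0\equiv M+(\lambda+1)A_2$ and $-D\equiv Q-M'$. In particular,
$$-D^2\cdot M^{n-1}\omega_0^{p-1}\leq D\cdot QM^{n-1}\omega_0^{p-1}.$$
Expanding the powers of $\omega_0$, and using $\lambda\geq R$ and $N=n+p$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both sides are additive in $V$, so we may assume that $V$ is irreducible. By Lemma \ref{basic}(iii), we may assume that $\eps$ exceeds any given constant depending on $n$. Apply Proposition \ref{base} with $R=\lfloor\eps^{1/(n+1)}\rfloor$. Then $\rk(Z)\leq Crv/R$. By Lemma \ref{rank}, we are done if $Z=X$, and otherwise it suffices to show that $h\leq Crv/R$.

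Let $R\leq\lambda\leq\eps$. By Lemma \ref{divisor}(i) and (\ref{trace}),
$$\int_{Y'}\pi\cdot(D\otimes w)\cdot M_\sigma^{n-1}=hR\rho^{n-1}.$$
Give $Y'$ the K\"ahler class $\omega+\sigma'\omega'$, where $\omega'$ is a fixed K\"ahler class. Choose $k$ such that $kM_\sigma$ is very ample on $Y$. By Lemma \ref{hodge}(ii), we can cut $Y'$ by $n-1$ general members of $|kM_\sigma|$ so that the resulting smooth connected $n$-fold $W$ satisfies $\|\pi|_W\|^2\leq Ck^{n-1}\|\pi\|^2$. Apply the Cauchy--Schwarz inequality on $W$ to $\pi$ and $D\otimes w$, and use Lemma \ref{hodge}(iv). The powers of $k$ cancel. Let $\sigma'\to0$, using Lemma \ref{hodge}(v), and then let $\sigma\to0$, using Lemma \ref{upper}. We obtain
$$h^2R^{2n}\leq Cr\left(h+\frac{h^2R^n}{rv\lambda^p}\right)\left(\frac{2(D\cdot M^{n-1}\omega_0^p)^2}{M^{n-1}\omega_0^{p+1}}-D^2\cdot M^{n-1}\omega_0^{p-1}\right).$$
Since $A_1-\eps\,\Xi_b$ is nef on $Y_b$,
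$$M^{n-1}\omega_0^{p+1}\geq\lambda^pM^{n-1}A_1A_2^p\geq v\lambda^p\eps R^{n-1}.$$
By Lemma \ref{divisor}(iii) and $\lambda\leq\eps$, the last factor above is at most $CvR^{n+1}\lambda^{p-1}$. Dividing by $hR^{2n}$, we find a constant $C_1\geq1$, depending only on $n$, such that
$$h\leq C_1\frac{rv\lambda^{p-1}}{R^{n-1}}+C_1\frac R\lambda\,h.$$
Take $\lambda=\lceil2C_1\rceil R$, which is at most $\eps$ when $\eps$ is large. The second term is then at most $h/2$. As $p=n-1$, we conclude that $h\leq Crv/R$.
\end{proof}

\section{Successive minima and fibrations}
Theorem \ref{ineq} follows from Proposition \ref{key} by taking hyperplane sections.

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $x$ be very general, and put $t=\eps_{i+1}(A)/2$. Let $X'$ be the intersection of $n-i-1$ general members of $|A|$ through $x$. It is smooth and connected, of dimension $i+1$. By vanishing, $H^i(X,E)$ injects into $H^i(X',E|_{X'})$. The set $\Bs_t(x)$ has dimension at most $n-i-1$ at $x$, so $x$ is isolated in $\Bs_t(x)\cap X'$. Hence the Seshadri constant of $A|_{X'}$ is at least $t$ at $x$, and therefore at a very general point. By adjunction, $nA|_{X'}$ is a polarization. Now apply Proposition \ref{key} to $V=E^\vee|_{X'}$.
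\end{proof}

We need two known facts on the numbers $\eps_j=\eps_j(A)$. The first is the theorem of Ambro and Ito \cite{ai} that
\begin{equation}\label{mink}
A^n\leq n!\,\eps_1\cdots\eps_n.
\end{equation}
The second is the differentiation lemma of \cite[Proposition 2.3]{ekl}, in the form used in \cite{n} and \cite[\S3]{ai}. Let $x$ be very general, and let $F$ be a component of $\Bs_t(x)$ through $x$. Then every effective $D\sim_\QQ A$ satisfies
\begin{equation}\label{ekl}
\mult_FD\geq\mult_xD-t.
\end{equation}

\begin{lemma}\label{fib}
Let $1\leq i<n$. There is a dominant rational map $X\dashrightarrow S$ with $m=\dim S\leq i$, whose general fibre $F$ is irreducible and satisfies $A^{n-m}\cdot F\leq C\eps_{i+1}^{n-m}$.
\end{lemma}
\begin{proof}
Let $m\leq i$ be the largest index with $\eps_m>4\eps_{m+1}$, and put $m=0$ if there is none. Then $\eps_{m+1}\leq4^i\eps_{i+1}$. If $m=0$, take $S$ to be a point and use (\ref{mink}). Otherwise fix $t$ with $\eps_{m+1}<t<\eps_m/4$. For very general $x$, both $\Bs_t(x)$ and $\Bs_{2t}(x)$ have codimension $m$ at $x$. So they have a common component $F$ of codimension $m$ through $x$.

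Let $x'$ be a very general point of $F$. It is also very general in $X$. By (\ref{ekl}), $\Bs_t(x')\subset\Bs_{2t}(x)$. The latter set coincides with $F$ near $x'$, so $F$ is the only component of $\Bs_t(x')$ through $x'$. For very general $x$, the sets $\Bs_t(x)$ are the fibres of one closed subset of $X\times X$. Hence this uniqueness holds at a very general point, and $x\mapsto[F]$ is a rational map to the Chow variety. By what we have just shown, its general fibres are the subvarieties $F$. Let $S$ be the closure of its image.

By the definition of the $\eps_j$, we can successively choose effective divisors $D_1,\dots,D_m\sim_\QQ A$ which meet properly at $x$, with $\mult_xD_j>\frac34\eps_j$. By (\ref{ekl}), $\mult_FD_j\geq\eps_j/2$. Intersect these divisors one at a time, each time discarding the components which miss $x$. Since $A$ is nef, we get
$$2^{-m}\eps_1\cdots\eps_m\,(A^{n-m}\cdot F)\leq A^n.$$
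By (\ref{mink}), $A^{n-m}\cdot F\leq C\eps_{m+1}\cdots\eps_n\leq C\eps_{i+1}^{n-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the polarization of Lemma \ref{pol} and the rational map of Lemma \ref{fib}. Blow up so that the map becomes a morphism of smooth projective varieties. Suppose that $h^i(X,E)\geq\delta r\vol(X)$. By Theorem \ref{ineq}, $\eps_{i+1}\leq C\delta^{-(i+2)}$. So $e=A^{n-m}\cdot F$ is at most $C\delta^{-n(i+2)}$. Since $|A|$ is birational on $F$, a general projection makes $F$ birational to a hypersurface of degree at most $e$. By adjunction, $\vol(F)\leq e^{n+1}$. This proves (i).

For (ii), put $V=E^\vee$, and let $\mathcal K$ be the kernel of
$$H^0(X,\Omega^i_X\otimes V)\to H^0(F,\Omega^i_F\otimes V).$$
These forms are closed, so their classes on the smooth fibres are locally constant. Hence $\mathcal K$ does not depend on the general fibre $F$. The kernel of $\Omega^i_X|_F\to\Omega^i_F$ has a filtration with graded pieces $(\Omega_F^{i-j})^{\oplus\binom mj}$, for $1\leq j\leq m$. So the generic rank of $\mathcal K$ is at most $\sum_{j=1}^m\binom mjh^{i-j}(F,E|_F)$. Now use Lemma \ref{pol} and Lemma \ref{basic}(iii), both on $X$ and on $F$, which is of general type. They give
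$$\delta r\vol(X)\leq h^i(X,E)\leq Cr\vol(F)+C\vol(X)\sum_{j=i-m}^{i-1}h^j(F,E|_F).$$
Suppose that $\vol(X)>C'\delta^{-C'}$ for a sufficiently large constant $C'$. By (i), the first term on the right is then at most half of the left side. So the sum is at least $c\delta r$, and in particular $m\geq1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
By Theorem \ref{main}, $m=1$ and $H^0(F,E|_F)\neq0$. Holomorphic sections of a unitary flat bundle are flat. The image of $\pi_1(F)$ is normal in $\pi_1(X)$, so its invariants form a nonzero subrepresentation of the monodromy of $E$. Since $E$ is stable, $\pi_1(F)$ acts trivially. The quotient of $\pi_1(X)$ by this image is the orbifold fundamental group of $S$.
\end{proof}

\end{document}
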